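\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\p}{\partial}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\allowdisplaybreaks
\begin{titlepage}
\begin{center}
{\Large\bf Rigidity and exact solvability of nonsingular superintegrable
systems with position dependent mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
Maximally superintegrable quantum systems with algebraic coefficients on closed
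three dimensional manifolds are classified. The integrals of motion may have any
order, the position dependent mass may be anisotropic, and no Lie symmetry or
separation of variables is assumed. Every such system describes free motion on a
space of constant positive curvature.

The proof rests on a result valid in all odd dimensions $d\geq3$: all energy
levels of such a system have the form $a(k+\alpha)^2+c$ with integer $k$. Both
conclusions also hold for any smooth Hamiltonian whose levels are values of an
algebraic function of one quantum number with a double pole at infinity. Thus on
closed three dimensional manifolds this kind of exact solvability implies
maximal superintegrability.
\end{abstract}
\end{titlepage}

\section{Introduction}

A quantum system with $d$ degrees of freedom has at most $2d-1$ independent
integrals of motion, the Hamiltonian included. When this bound is attained, the
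system is called maximally superintegrable. The basic examples are the Hydrogen
atom, the isotropic oscillator and the free particle on a sphere. Fock used the
last one to explain the degeneracy of the first \cite{Fock}.

Two questions run through the theory of such systems \cite{MPW}. The first is to
find all of them. The second is whether they are always exactly solvable, as
Tempesta, Turbiner and Winternitz conjectured for Euclidean spaces \cite{TTW},
see also \cite{TLW}.

Both questions become richer for systems with position dependent mass (PDM),
since the kinetic energy is then unknown too. Nikitin \cite{Nik} classified the
three dimensional PDM systems which are rotationally invariant and have an
additional integral of second order. He found all of them to be exactly
solvable, and proposed to continue the classification without rotational
invariance. The other classifications known to us likewise fix the order of the
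integrals, or assume a symmetry or a separation of variables. The reason is that
the determining equations quickly become unmanageable as the order grows.

In the present paper none of these restrictions is imposed. Instead we consider
nonsingular systems, that is, systems on closed manifolds, and suppose that their
coefficients are algebraic functions in some coordinates. We prove that in any
odd dimension $d\geq3$ maximal superintegrability forces the whole spectrum to
be quadratic in one quantum number (Theorem \ref{T1}). For $d=3$ this gives the
complete classification: the curvature and the potential are constant (Theorem
\ref{T2}). In other words, Fock's system and its finite quotients are the only
ones.

We never solve the determining equations. The integrals of motion are used to
show that the Bohr--Sommerfeld series of the system is an algebraic function.
The absence of singularities then leaves only one possibility for this function,
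and the geometry is recovered from the spectrum. Earlier work and the limits of
the results are discussed in section \ref{disc}.

\section{Nonsingular PDM Schr\"odinger equations}

A PDM Hamiltonian with a positive inverse mass tensor $f^{ab}$ has the form
$p_af^{ab}p_b+\tilde V$, where $p_a=-\ri\p_a$. Conjugation by a power of
$\det f^{ab}$ reduces it to
\begin{gather}\label{H}
H=-\Delta_g+V,
\end{gather}
where $\Delta_g$ is the Laplace operator of the metric with $g^{ab}=f^{ab}$.
Throughout the paper $g$ is a smooth Riemannian metric and $V$ is a smooth real
function on a closed connected manifold $M$ of dimension $d\geq2$. We are free to
multiply $H$ by a positive constant and to add a constant to it, and we always
arrange that $H>0$.

We call $H$ {\it maximally superintegrable} if there are differential operators
$Q_1=H,\ Q_2,\dots,Q_{2d-1}$ on $M$, of any orders, such that
\begin{gather}\label{HQ}
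[H,Q_i]=0
\end{gather}
and their principal symbols $F_i(x,p)$ are functionally independent. Passing to
real and imaginary parts, we can take the $F_i$ real. The system is called
{\it algebraic} if $M$ and all the $Q_i$ are real-analytic and, in at least one
chart, the coefficients of the $Q_i$ are algebraic functions of the coordinates.
All Hamiltonians and integrals tabulated in \cite{Nik} have algebraic
coefficients.

We will also use a spectral notion of exact solvability. Let us say that $H$ has
an {\it algebraic spectrum} if all but finitely many of its eigenvalues are among
the numbers ${\cal E}(k)$, $k=1,2,\dots$, where $\cal E$ is a branch of an
algebraic function with a double pole at infinity. Nothing is assumed here about
multiplicities, and $g$ and $V$ need only be smooth.

The free particle on the unit sphere $S^d$ has both properties. Its levels are
$k(k+d-1)$, and its integrals are generated by so($d+1$).

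In what follows $\lambda$ runs over the eigenvalues of $\sqrt H$, repeated
according to multiplicity. By $\Phi^t$ we denote the geodesic flow, that is, the
Hamiltonian flow of $|p|$ on $T^*M\setminus0$. All pseudodifferential operators
are classical.

\section{Quantization condition}\label{qc}

Let $H$ be an algebraic maximally superintegrable system. We start with a
familiar property of its trajectories.

\begin{lemma}\label{per}
The flow $\Phi^t$ is periodic.
\end{lemma}
\begin{proof}
The map $F=(F_1,\dots,F_{2d-1})$ is proper since $F_1=|p|^2$, and its image
contains an open set. By Sard's theorem it has a regular value with nonempty
fibre. Near a component of this fibre $F$ is a fibration by circles, and these
circles are closed trajectories. The length is constant in a connected smooth
family of closed geodesics. Hence $\Phi^T$ is the identity on an open set for
some $T>0$. By analyticity it is the identity everywhere.
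\end{proof}

Let us scale $H$ so that $\Phi^{2\pi}={\rm id}$. The operator
$e^{\ri t\sqrt H}$ is a Fourier integral operator associated with the geodesic
flow \cite{DG}. So $U=e^{2\pi\ri\sqrt H}$ is a pseudodifferential operator of
order zero. Like any function of $H$, it commutes with the $Q_i$.

\begin{lemma}\label{com}
A pseudodifferential operator $B$ of order $n$ which commutes with all the $Q_i$
has an asymptotic expansion $B\sim\sum_{j\geq0}u_jH^{(n-j)/2}$ with constant
$u_j$.
\end{lemma}
\begin{proof}
The principal symbol of $B$ Poisson commutes with the $F_i$. On a dense subset of
the connected manifold $S^*M=\{|p|=1\}$ the Hamiltonian fields of the $F_i$ span
its tangent space. Hence this symbol equals $u_0|p|^n$. Now repeat the argument
for $B-u_0H^{n/2}$, and so on.
\end{proof}

We apply the lemma to the unitary operator $U$ and take the logarithm of the
resulting series. This gives a real number $\alpha$ and a formal series with real
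coefficients
\begin{gather}\label{kappa}
\kappa(z)=z+\beta_1z^{-1}+\beta_2z^{-2}+\cdots
\end{gather}
such that $U\sim u(\sqrt H)$, where $u(z)=\exp2\pi\ri(\alpha+z-\kappa(z))$.
Denoting $\LL=\ZZ+\alpha$, we have for every $n$
\begin{gather}\label{formal}
\dist\Big(\lambda+\sum_{j<n}\beta_j\lambda^{-j},\ \LL\Big)=O(\lambda^{-n}).
\end{gather}
Thus each large $\lambda$ is close to a unique point $w(\lambda)\in\LL$. The
eigenvalues with a given $w(\lambda)$ will be called a cluster.

Bohr--Sommerfeld series usually diverge. Here this does not happen.

\begin{proposition}\label{alg}
Series (\ref{kappa}) is algebraic over $\CC(z)$. In particular, it converges for
large $|z|$.
\end{proposition}

The proof is given in the Appendix. To improve the error in (\ref{formal}) we use
the following facts about analytic pseudodifferential operators on a closed
analytic manifold, see \cite{BK} and \cite{Del}.
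\begin{enumerate}
\item[(a)] These operators form an algebra. It contains $\sqrt H$ and the
resolvents $(\sqrt H-\zeta)^{-1}$, with bounds locally uniform in $\zeta$.
\item[(b)] An operator of this algebra with zero full symbol has an analytic
kernel.
\item[(c)] The operator $e^{\ri t\sqrt H}$ is an analytic Fourier integral
operator \cite[Proposition 6.1]{Del}. It belongs to the algebra when
$\Phi^t={\rm id}$.
\end{enumerate}

By Proposition \ref{alg} the function $u$ is holomorphic at infinity. Its values
at finitely many small eigenvalues can be assigned at will, since the
eigenfunctions are analytic. The Cauchy formula on a large circle and (a) show
that $u(\sqrt H)$ belongs to the algebra. By (b) and (c), the operator
$B=U-u(\sqrt H)$ has an analytic kernel. Hence $\|H^jB\|\leq C^{j+1}(2j)!$, and
\begin{gather*}
|1-e^{2\pi\ri(\alpha-\kappa(\lambda))}|\leq C^{j+1}(2j)!\,\lambda^{-2j},
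\qquad j=0,1,\dots
\end{gather*}
Minimizing over $j$ we arrive at the following condition.

\medskip\noindent
{\bf Condition (Q).} {\it There are $\varepsilon>0$, a set $\LL=\ZZ+\alpha$ and an
algebraic function $\kappa$ with a real expansion (\ref{kappa}) such that
$\dist(\kappa(\lambda),\LL)\leq e^{-\varepsilon\lambda}$ for all large $\lambda$.}
\medskip

A Hamiltonian with an algebraic spectrum satisfies (Q) too. Indeed, the Laurent
coefficients of $\cal E$ are real, because ${\cal E}(k)$ is real for infinitely
many $k$. After scaling $H$ we have ${\cal E}(k)=(k+\alpha)^2+O(1)$. Then we
define $\kappa$ by ${\cal E}(\kappa(z)-\alpha)=z^2$, and the distance in (Q) is
zero.

\section{Solution of the quantization condition}\label{sol}

In this section $d\geq3$ is odd and $H$ is any smooth Hamiltonian (\ref{H})
satisfying (Q). We will show that $\kappa(z)^2-z^2$ is a constant.

\subsection{Multiplicities}

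Let $m(w)$ be the number of eigenvalues in the cluster $w$. Its form goes back to
Weinstein \cite{Wei} and Colin de Verdi\`ere \cite{CdV}. We recall the argument,
since some geodesics can be shorter than the others.

Let $N$ be the function of $\sqrt H$ which replaces every large $\lambda$ by
$w(\lambda)$, and the remaining ones by a positive point of $\LL$. By (Q) it
differs from $\kappa(\sqrt H)$ by a smoothing operator. So $N$ is a
pseudodifferential operator with principal symbol $|p|$. Since $e^{2\pi\ri N}$ is
a scalar, Egorov's theorem gives $\Phi^{2\pi}={\rm id}$.

Thus $\Phi^t$ is a circle action. Its fixed sets are clean, and all its periods
lie in $(2\pi/D)\ZZ$ for some integer $D$. By \cite[Theorem 4.5]{DG}, the
periodic distribution $\Tr e^{-\ri t(N-\alpha)}$ has classical conormal
singularities at these points and is smooth elsewhere. Therefore, on each class
modulo $D$, its Fourier coefficients $m(w)$ have an asymptotic expansion in
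powers of $w$ not exceeding $d-1$. Their $d$-th differences with step $D$ are
integers tending to zero. Hence for large $w$
\begin{gather}\label{m}
m(w)=m_a(w)\quad\text{if}\quad w\in w_a+D\ZZ,\qquad w_a=\alpha+a,
\quad a=1,\dots,D,
\end{gather}
where the $m_a$ are polynomials. By Weyl's law their largest degree is $d-1$. We
extend $m$ to the whole of $\LL$ by (\ref{m}), and set
\begin{gather*}
\bar m=\frac1D\sum_am_a,\qquad
\Theta(w)=\frac\pi D\sum_am_a(w)\cot\frac{\pi(w-w_a)}D,\\
b(z)=\bar m(\kappa(z))\kappa'(z),\qquad h(z)=\Theta(\kappa(z))\kappa'(z).
\end{gather*}

Let us fix a large $R$ with $\kappa(R)\in\LL+\frac12$. In the half-plane
$\re z\geq R$ the function $h$ has at most simple poles. They lie at the real
points $z_w=\kappa^{-1}(w)$, $w\in\LL$, and have residues $m(w)$. Moreover,
\begin{gather}\label{decay}
h(z)\pm\pi\ri\,b(z)=O\big(|z|^{d-1}e^{-2\pi|\im z|/D}\big)
\quad\text{for}\quad \pm\im z\geq1,\ |z|\geq R.
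\end{gather}

\subsection{Trace of the resolvent}

\begin{proposition}\label{trace}
There is a function $G$, meromorphic in the whole plane, such that
$h(z)=2zG(z^2)$ for $|z|>R$. The poles of $G$ are simple and coincide with the
eigenvalues of $H$, and the residues are the multiplicities.
\end{proposition}

\begin{proof}
Let $\varphi$ be holomorphic and $O(|z|^{-d-1})$ for $\re z>0$, $|z|\to\infty$.
We write $\sum_{z_w>R}m(w)\varphi(z_w)$ as the integral of $h\varphi/2\pi\ri$
around the half-line $[R,\infty)$. On the upper and lower sides we split off the
terms $\mp\pi\ri b$ from $h$. By (\ref{decay}), the remaining integrals can be
turned to the vertical direction. The result is a formula of Abel--Plana type:
\begin{gather}\label{AP}
\sum_\lambda\varphi(\lambda)=\int_R^\infty b\varphi\,dz+{\cal L}(\varphi),
\end{gather}
where
\begin{gather*}
{\cal L}(\varphi)=\sum_{\lambda<R}\varphi(\lambda)
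+\sum_{\lambda>R}\big(\varphi(\lambda)-\varphi(z_{w(\lambda)})\big)\\
\qquad-\frac1{2\pi\ri}\int_R^{R+\ri\infty}(h+\pi\ri b)\varphi\,dz
+\frac1{2\pi\ri}\int_R^{R-\ri\infty}(h-\pi\ri b)\varphi\,dz.
\end{gather*}
By (Q) and (\ref{decay}), the series and the integrals in $\cal L$ converge
exponentially fast. In particular, ${\cal L}(z^{-s})$ is an entire function of
$s$.

Let $b=\sum_{i<d}b_iz^i$. Taking $\varphi=z^{-s}$ and continuing in $s$ we obtain
\begin{gather}\label{zeta}
\zeta(s):=\sum_\lambda\lambda^{-s}
=\sum_i\frac{b_iR^{\,i+1-s}}{s-i-1}+{\cal L}(z^{-s}).
\end{gather}
Here we use that $H$ is nonsingular and $d$ is odd. The expansion of
$\Tr e^{-tH}$ at $t=0$ contains only the powers $t^{j-d/2}$ \cite{Gil}. Hence the
poles of $\zeta$ are odd integers, and $\zeta(-2j)=0$ for $j=0,1,\dots$ By
(\ref{zeta}), the first property means that $b$ is even. The second one then
reads
\begin{gather}\label{mom}
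{\cal L}'(z^{2j})=0,\quad j=0,1,\dots,\qquad\text{where}\quad
{\cal L}'(\varphi)={\cal L}(\varphi)-\frac12\int_\gamma b\varphi\,dz
\end{gather}
and $\gamma$ is the upper semicircle going from $-R$ to $R$.

For $\re v>R$ and $\im v>0$ consider the functions
\begin{gather*}
\varphi_v(z)=\frac{(v/z)^{2d}}{z^2-v^2}
=\frac1{z^2-v^2}-\sum_{j=0}^{d-1}\frac{v^{2j}}{z^{2j+2}},
\qquad T(v^2)=\sum_\lambda\varphi_v(\lambda).
\end{gather*}
The function $T$ is meromorphic in the whole plane, and $-T$ has the poles and
residues required of $G$. When (\ref{AP}) is derived for $\varphi_v$, the upper
contour crosses the pole $z=v$. This adds the term $-(h(v)+\pi\ri b(v))/2v$ to
the right hand side. Since $b\varphi_v$ is even, closing the contour upwards
gives
\begin{gather*}
\int_R^\infty b\varphi_v\,dz+\frac12\int_\gamma b\varphi_v\,dz
=\frac{\pi\ri\,b(v)}{2v}.
\end{gather*}
Thus $T(v^2)=-h(v)/2v+{\cal L}'(\varphi_v)$. Equivalently, for some polynomial
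$T_0$,
\begin{gather}\label{X}
X(v):=T(v^2)+T_0(v^2)+\frac{h(v)}{2v}={\cal L}'\Big(\frac1{z^2-v^2}\Big).
\end{gather}

Let $v=x+\ri R$ with $x\geq R+1$. The points $\pm v$ are at distance at least one
from the real axis and from the contours in ${\cal L}'$. By (\ref{mom}) and the
exponential convergence, for every $n\geq1$ we have
\begin{gather*}
|X(v)|=|v|^{-2n}\Big|{\cal L}'\Big(\frac{z^{2n}}{z^2-v^2}\Big)\Big|
\leq\Big(\frac{Cn}{|v|}\Big)^{2n}.
\end{gather*}
Choosing $n$ close to $|v|/eC$, we see that $X(x+\ri R)$ decays exponentially as
$x\to+\infty$.

On the other hand, the expression defining $X$ in (\ref{X}) is holomorphic and
polynomially bounded in the whole half-plane $\im v\geq R$. A nonzero function
with these properties satisfies
$\int\log|X(x+\ri R)|\,(1+x^2)^{-1}dx>-\infty$. Hence $X=0$, and we can take
$G=-T-T_0$.
\end{proof}

\subsection{Branches of the function $\kappa$}

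From now on we regard $\kappa$ as an algebraic function of $E=z^2$. By
Proposition \ref{trace} and analytic continuation, {\it every} branch of it
satisfies
\begin{gather}\label{G}
\Theta(\kappa)\frac{d\kappa}{dE}=G(E).
\end{gather}
Let $\LL_0$ be a class modulo $D$ on which $m$ has degree $d-1$.

No branch is infinite at a finite point $E_0$. Otherwise it would take all large
values from $\LL_0$ near $E_0$, and the poles of $G$ would accumulate there.

Let $\tilde\kappa$ be any branch on the ray $E\gg0$. It is a Puiseux series, and
$G$ has residue $m(w)$ at $E=z_w^2$. So (\ref{G}) shows that for large
$w\in\LL_0$
\begin{gather}\label{res}
\tilde\kappa(z_w^2)\in\LL,\qquad m\big(\tilde\kappa(z_w^2)\big)=m(w).
\end{gather}
Since $d>1$, it follows that $\tilde\kappa$ grows at least like $E^{1/2}$.
Conversely, this series takes every large value $w'\in\LL_0$ at some point of a
finite covering of a neighbourhood of infinity. That point lies over a pole
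$z_w^2$ of $G$ with $m(w)=m(w')$, whence $w'\leq Cw$. Thus $\tilde\kappa$ grows
exactly like $E^{1/2}$.

Consequently the second differences of $\tilde\kappa(z_w^2)$ along $\LL_0$ tend
to zero. By (\ref{res}) they are integers, so they vanish for large $w$. Hence
$\tilde\kappa=c_1\kappa+c_2$ with real $c_1$ and $c_2$.

We can repeat the continuation which takes $\kappa$ to $\tilde\kappa$. Since the
number of branches is finite, the affine maps obtained in this way form a finite
group. Such a group consists of the identity and at most one reflection. It is
not trivial, because $\kappa\sim E^{1/2}$. So there are exactly two branches,
$\kappa$ and $c_2-\kappa$. Their product is a rational function without finite
poles, and therefore $\kappa^2-c_2\kappa=E-c$ for some constant $c$. Comparison
with (\ref{kappa}) gives $c_2=0$. We conclude that
\begin{gather}\label{final}
\kappa^2=E-c,\qquad G(E)=\frac{\Theta(\kappa)}{2\kappa}.
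\end{gather}

\section{Classification results}

\subsection{Energy spectra}

\begin{theorem}\label{T1}
Let $H$ be a Hamiltonian (\ref{H}) on a closed connected manifold of odd dimension
$d\geq3$. Suppose that $H$ is an algebraic maximally superintegrable system, or
that it has an algebraic spectrum. Then there are $a>0$, a real $c$ and
$\alpha\in\{0,\frac12\}$ such that every eigenvalue of $H$ is one of the numbers
\begin{gather}\label{E}
E_k=a(k+\alpha)^2+c,\qquad k=0,1,2,\dots
\end{gather}
For $k+\alpha>0$ the multiplicity of $E_k$ is a quasi-polynomial in $k$. As
$t\to0$, the trace $\Tr e^{-t(H-c)}$ equals an odd polynomial in $t^{-1/2}$ up to
$O(t^\infty)$.
\end{theorem}

\begin{proof}
By section \ref{qc}, after a scaling and a shift $H$ satisfies (Q). So
(\ref{final}) holds. Since $G$ is single valued, $\Theta$ is odd. Hence
$\LL=-\LL$ and $m(-w)=m(w)$. By Proposition \ref{trace} the whole spectrum can be
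read off from (\ref{final}). It consists of the numbers $c+w^2$, $w\in\LL$, with
multiplicity $m(w)$ for $w>0$ and $m(0)/2$ for $w=0$. The Poisson summation
formula on each class modulo $D$ gives
\begin{gather*}
\Tr e^{-t(H-c)}=\frac12\sum_{w\in\LL}m(w)e^{-tw^2}
=\frac12\int_{-\infty}^\infty\bar m(w)e^{-tw^2}dw+O(t^\infty),
\end{gather*}
which proves the last statement.
\end{proof}

\subsection{Three dimensional systems}

\begin{theorem}\label{T2}
For a Hamiltonian $H=-\Delta_g+V$ on a closed connected three dimensional
manifold the following properties are equivalent:
\begin{enumerate}
\item[(i)] $H$ is an algebraic maximally superintegrable system;
\item[(ii)] $H$ has an algebraic spectrum;
\item[(iii)] $g$ has constant positive curvature and $V$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let (i) or (ii) hold. By Theorem \ref{T1} the expansion of $\Tr e^{-t(H-c)}$ has
no term $t^{1/2}$. Up to the factor $(4\pi)^{-3/2}$, the coefficient of this term
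is \cite{Gil}
\begin{gather*}
\int_M\Big(\frac12\big(V-c-\tfrac16{\rm Scal}\big)^2
+\frac1{180}\big(|{\rm Riem}|^2-|{\rm Ric}|^2\big)\Big)\,d{\rm vol}.
\end{gather*}
In three dimensions $|{\rm Riem}|^2=4|{\rm Ric}|^2-{\rm Scal}^2$. Therefore
\begin{gather*}
\int_M\Big(\frac12\big(V-c-\tfrac16{\rm Scal}\big)^2
+\frac1{60}\big|{\rm Ric}-\tfrac13{\rm Scal}\cdot g\big|^2\Big)\,d{\rm vol}=0.
\end{gather*}
So $g$ is an Einstein metric, which for $d=3$ means constant curvature, and then
$V$ is constant. The curvature is positive since the geodesic flow is periodic.

Let (iii) hold. Up to scaling, $M$ is the quotient of the unit sphere $S^3$ by a
finite group of isometries. Its Laplace spectrum is contained in that of $S^3$,
which gives (ii). The symbols of so(4) generate an algebra of transcendence
degree five, and the invariants of a finite group in this algebra have the same
transcendence degree. Symmetrizing them we obtain five independent integrals of
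motion on $M$. Their coefficients are rational in stereographic coordinates,
which gives (i).
\end{proof}

Let us return to isotropic masses in ${\mathbb R}^3$. With the ordering used in
\cite{Nik}, the Hamiltonian is
\begin{gather}\label{iso}
H=f^{1/2}p^2f^{1/2}+V.
\end{gather}
It is conjugate to $-\Delta_g+\frac18{\rm Scal}+V$, where $g=d{\bf x}^2/f$. We
call the system regular at infinity if $g$, $V$ and the integrals of motion
extend analytically to $S^3={\mathbb R}^3\cup\{\infty\}$, with $g$ nondegenerate.
By Liouville's theorem, $g$ has constant positive curvature only if
$f=(c_1+c_2|{\bf x}-{\bf x}_0|^2)^2$ with $c_1,c_2>0$. This gives the following
statement.

\begin{corollary}
Let (\ref{iso}) be an algebraic maximally superintegrable system on
${\mathbb R}^3$ which is regular at infinity. Then $V$ is constant and, up to
translations and scalings, $f=(1+|{\bf x}|^2)^2$.
\end{corollary}

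This is Maxwell's fish-eye, the so(4) invariant system listed in section 2 of
\cite{Nik}. For regular systems, rotational invariance thus follows from maximal
superintegrability.

Two examples show that the assumptions matter. First, five integrals cannot be
replaced by four. The Laplace operator of a Berger sphere has algebraic
coefficients and four independent first order integrals, but its curvature is not
constant. Secondly, even two singular points cannot be allowed. The Coulomb
system on the sphere, which is Item 5 of Table 1 in \cite{Nik}, has
\begin{gather*}
f=(1+|{\bf x}|^2)^2,\qquad V=\nu\,\frac{1-|{\bf x}|^2}{|{\bf x}|},\qquad
E_k=4k^2-1-\frac{\nu^2}{4k^2}.
\end{gather*}
It is maximally superintegrable and has an algebraic spectrum, but for
$\nu\neq0$ its levels are not of the form (\ref{E}).

\section{Discussion}\label{disc}

We have found all algebraic maximally superintegrable systems on closed three
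dimensional manifolds. They are exactly solvable in the full sense, their
eigenfunctions being spherical harmonics. So for this class the analogue of the
conjecture of \cite{TTW} is true, and Theorem \ref{T2} also provides a converse.
In higher odd dimensions Theorem \ref{T1} proves the part of this analogue which
concerns the energy levels.

Let us compare these results with earlier ones. For second order integrals there
is a detailed structure theory on conformally flat spaces, see \cite{KKM} and the
recent paper \cite{GGK}. Rotationally invariant systems with integrals of higher
order were constructed in \cite{Rig}. These works, like \cite{Nik}, allow
singularities and noncompact spaces, which we exclude. In return we allow
arbitrary orders and arbitrary metrics.

On closed manifolds the closest results belong to classical mechanics. Kiyohara
proved that a metric on $S^2$ with three independent quadratic integrals has
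constant curvature \cite{Kiy}. For integrals of higher degree this is false: there
are many superintegrable Zoll metrics \cite{MS}, \cite{Val}, \cite{DMPS}. So the
classical theory gives no reason to expect rigidity at all orders, and our proof
uses the quantum integrals in an essential way.

Theorem \ref{T2} is also related to Yau's question whether the eigenvalue
multiplicities characterize the round sphere, which was studied by Zelditch
\cite{Zel}. In (ii) we prescribe no multiplicities, but assume that the levels
are algebraic in the quantum number.

Several of our tools are borrowed. The positivity of the heat coefficient used in
Theorem \ref{T2} is the classical way to recognize low dimensional spheres from
their spectra \cite{Tan}. Relations (\ref{mom}) are regularized trace identities
in the spirit of Gelfand, Levitan and Dikii \cite{Dik}. Equations for kernels
were derived from integrals of motion in \cite{DMM}. The Fuchs relation is used
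in Kovacic's algorithm, and through it in the search for solvable levels of one
dimensional operators \cite{AMW}. The new steps are Propositions \ref{alg} and
\ref{trace} and the passage from them to (\ref{final}).

Three problems remain open. First, we have not removed the assumption that the
coefficients are algebraic. It is essential only in section \ref{fuchs}, but it
excludes potentials built from Painlev\'e transcendents, which do occur in the
plane \cite{Gra}. Secondly, for odd $d\geq5$ we have determined the form of the
spectrum but not the metric. Thirdly, in even dimensions identities (\ref{mom})
are not available. We expect that in any dimension the only maximally
superintegrable systems on closed manifolds are free particles on compact rank
one symmetric spaces and on their quotients.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section{Algebraicity of the quantization condition}

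Here we prove Proposition \ref{alg}. We derive ordinary differential equations of
bounded order from the kernels of the spectral projectors. If a solution of such
equations has finite but large rank, a sum of local exponents must be a large
integer. These exponents are algebraic functions of the energy.

\subsection{Equations for the spectral projectors}

Let $\Omega$ be a coordinate box in which the coefficients are algebraic, and let
$\OO$ be the algebra of analytic algebraic functions on $\Omega$. We regard
elements of $\OO\otimes\OO$ as functions of $(x,y)\in\Omega\times\Omega$ and
denote their field of fractions by $\mathbb F$.

For an eigenvalue $E$, let $\Pi_E$ be the orthogonal projector onto the
eigenspace. Its kernel $K_E(x,y)$ with respect to the Riemannian volume satisfies
\begin{gather}\label{K}
(H_x-E)K_E=0,\qquad(Q_{i,x}-Q_{i,y}^{\rm T})K_E=0,\quad i=1,\dots,2d-1,
\end{gather}
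where ${\rm T}$ denotes the transposed operator. We give weight 1 to derivatives
and weight 2 to $E$, and denote the corresponding principal symbol by $\sigma$.
The symbols of (\ref{K}) define the variety
\begin{gather}\label{var}
|\xi|^2=E,\qquad F_i(x,\xi)=F_i(y,-\eta)
\end{gather}
in the variables $\xi,\eta,E$ over $\mathbb F$. It can have components of large
dimension, on which the $F_i$ degenerate. The following lemma removes them.

\begin{lemma}\label{ode}
There is a differential operator $P$ in $x$ and $y$, with coefficients in
$(\OO\otimes\OO)[E]$, which has the following properties.
\begin{enumerate}
\item[(a)] $\sigma(P)(x,y,p,-q,1)\neq0$ for some $(x,p)\in S^*\Omega$ and some
$(y,q)=\Phi^t(x,p)$ with $y\in\Omega$.
\item[(b)] For each of the $2d$ coordinates $x_a$, $y_a$ there is a nonzero
ordinary differential operator in this coordinate, with coefficients in
$(\OO\otimes\OO)[E]$, which annihilates $Y_E=PK_E$ for every eigenvalue $E$.
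\end{enumerate}
\end{lemma}

\begin{proof}
Take $(x,p)\in S^*\Omega$ at which $dF$ has full rank, and let
$(y,q)=\Phi^t(x,p)$ with small $t>0$. Then $(\xi,\eta)=(p,-q)$ solves the $2d$
equations (\ref{var}) with $E=1$.

This solution is nondegenerate. Indeed, let vertical vectors $\delta p$ and
$\delta q$ solve the linearized equations. Then $d\Phi^t\delta p-\delta q$ lies
in the kernel of $dF$, so it is tangent to the flow. The Jacobi field with
initial data $(0,\delta p)$ is therefore tangent to the geodesic at time $t$. It
is also normal to the geodesic, because $\delta|p|^2=0$. So it vanishes at time
$t$. Since $t$ is small, $\delta p=0$, and then $\delta q=0$.

When $x$ and $y$ vary, this solution is thus algebraic over $\mathbb F$ and
isolated. Together with its rescalings it defines a one dimensional irreducible
component $\Lambda$ of (\ref{var}).

Let ${\cal R}={\mathbb F}[E]\langle\p_x,\p_y\rangle$, filtered by weight. Its
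graded ring is the polynomial ring ${\mathbb F}[E,\xi,\eta]$. We use the
Gabber--Kashiwara theorem for filtered rings with a regular commutative graded
ring \cite[Appendix IV]{Bj}, in the following form. {\it If a finitely generated
$\cal R$-module has no nonzero submodule with characteristic variety of dimension
at most one, then every irreducible component of its characteristic variety has
dimension at least two.}

Let $I$ be the left ideal generated by the operators in (\ref{K}). Let $J/I$ be
the largest submodule of ${\cal R}/I$ whose characteristic variety has dimension
at most one. The theorem applies to ${\cal R}/J$. The characteristic variety of
this module lies in (\ref{var}), and hence cannot contain $\Lambda$. So the symbol
of some $P\in J$ does not vanish on $\Lambda$. Clearing denominators and slightly
moving $x$ and $y$, we obtain (a).

The submodule of $J/I$ generated by $P$ has at most linear growth over
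$\mathbb F$. For a coordinate derivative $\p$, the number of elements $E^i\p^jP$
with $2i+j\leq n$ grows quadratically in $n$. So these elements are linearly
dependent modulo $I$, which gives (b).
\end{proof}

\subsection{Ranks of the kernels}

By $\rank Y_E$ we mean the dimension of the span of the functions
$Y_E(\cdot,y)$, $y\in\Omega$. Let us write
$P=\sum_sE^{j_s}A_s(x,\p_x)B_s(y,\p_y)$, where no term has larger weight than
$P$. Then $Y_E$ is the kernel of $\sum_sA_sH^{j_s}\Pi_EB_s^{\rm T}$, so that
\begin{gather}\label{rk}
\rank Y_E\leq C\rank\Pi_E.
\end{gather}

\begin{lemma}\label{few}
The number of distinct eigenvalues $E\leq\tau^2$ is $o(\tau^d)$.
\end{lemma}
\begin{proof}
The algebra $\cal A$ generated by the $Q_i$ has no zero divisors. By Lemma
\ref{com} its centre is $\CC[H]$. Posner's theorem says that a prime ring with a
polynomial identity becomes finite dimensional over the field of fractions of its
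centre \cite[Chapter 13]{MR}. For $\cal A$ this would give a polynomial relation
between $H$ and $Q_2$, and hence between $F_1$ and $F_2$. So $\cal A$ satisfies
no polynomial identity.

Matrices of size at most $n$ satisfy the standard identity of degree $2n$
\cite[Chapter 13]{MR}. Consequently some nonzero $Q\in\cal A$ annihilates all
eigenspaces of dimension at most $n$.

The principal symbol of $Q$ is analytic, so its zero set in $S^*M$ has measure
zero. Let $B$ be a pseudodifferential operator of order zero whose symbol equals
one near this set and has $L^2$ norm less than $\delta$ on $S^*M$. Then $1-B$ is
a left multiple of $Q$ modulo operators of order $-1$. Hence
$\|B\psi\|\geq\frac12\|\psi\|$ for all high energy eigenfunctions $\psi$
annihilated by $Q$. By the local Weyl law \cite{Zw}, the eigenspaces of dimension
at most $n$ contain at most $C\delta^2\tau^d$ states with $E\leq\tau^2$, for large
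$\tau$. The number of the other eigenspaces is at most $C\tau^d/n$. Since
$\delta$ and $n$ are arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{large}
For every $\rho$, the clusters which contain an eigenvalue with $\rank Y_E>\rho$
form a set of positive upper density in $\LL$.
\end{lemma}
\begin{proof}
Let $\mu$ be the weight of $P$, and let $x$, $y$, $t$ be as in Lemma
\ref{ode}(a). Take $\chi\in C_0^\infty(\Omega)$ equal to one at $x$ and $y$, and
$\chi_1\in C_0^\infty(\frac12,2)$ with $\chi_1(1)=1$. Consider the operator
\begin{gather*}
{\cal G}_\tau=\tau^{-\mu}\sum_s\chi A_sH^{j_s}\chi_1(\sqrt H/\tau)\,
e^{\ri t\sqrt H}B_s^{\rm T}\chi\,e^{-\ri t\sqrt H}.
\end{gather*}
By Egorov's theorem it is a semiclassical pseudodifferential operator with
parameter $1/\tau$. Its principal symbol has compact support and, by Lemma
\ref{ode}(a), is not zero. So its norm is bounded, while the square of its
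Hilbert--Schmidt norm is at least $c\tau^d$ with $c>0$ \cite{Zw}. Hence
$\rank{\cal G}_\tau\geq c'\tau^d$.

Expanding $\chi_1(\sqrt H/\tau)e^{\ri t\sqrt H}$ in the projectors $\Pi_E$, we
obtain
\begin{gather*}
\sum_{\tau/2\leq\sqrt E\leq2\tau}\rank Y_E\geq c'\tau^d,
\end{gather*}
where the sum is over distinct eigenvalues. By Lemma \ref{few} the terms not
exceeding $\rho$ contribute $o(\tau^d)$. By (\ref{rk}) and Weyl's law with the
sharp remainder \cite{DG}, each cluster contributes $O(\tau^{d-1})$. So the
remaining terms occupy at least $c''\tau$ clusters.
\end{proof}

\subsection{The Fuchs relation}\label{fuchs}

We need a standard property of local exponents. Let $\Gamma$ be a compact Riemann
surface, and let $L$ be a nonzero ordinary differential operator with
coefficients in $\CC(\Gamma)[E]$.

\medskip\noindent
($*$) {\it There are finitely many algebraic functions of $E$ with the following
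property. For all but finitely many $E$, if $LW=0$ and $dW/W$ is meromorphic on
$\Gamma$, then each residue of $dW/W$ is the value of one of these functions.}
\medskip

Indeed, at an ordinary point the residue is a nonnegative integer less than the
order of $L$. The singular points depend algebraically on $E$. At each of them
there are finitely many possible polar parts of $dW/W$. They are found from the
Newton polygon by finitely many field operations and solutions of polynomial
equations \cite[Chapters 3 and 4]{vdPS}. This calculation can be made over the
algebraic closure of $\CC(E)$, and it specializes to all but finitely many values
of $E$.

\begin{lemma}\label{int}
There are a constant $C$ and finitely many branches $\phi_1,\dots,\phi_l$ of
algebraic functions such that, for every large eigenvalue $E$, one of the numbers
$\phi_i(E)$ is an integer $Z\geq0$ satisfying $\rank Y_E\leq C(Z+1)^d$.
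\end{lemma}

\begin{proof}
We call a point generic if it avoids countably many proper analytic subsets.
Since the spectrum is countable, generic points can be chosen once for all
eigenvalues.

{\it Reduction to a line.} Let $u_i(x)$ be a basis of the span of the functions
$Y_E(\cdot,y)$. Let $\rho_a$ be the rank of the matrix
$(\p_{x_a}^ju_i)_{j\geq0,\,i}$ at a generic point. It is the dimension of the
restriction of this span to the line through that point parallel to the $x_a$
axis. All the $u_i$ satisfy a common linear equation of order $\rho_a$ in $x_a$,
with meromorphic coefficients. So a combination of the $u_i$ is determined by
$\rho_1\cdots\rho_d$ of its derivatives at a generic point, and
$\rank Y_E\leq\rho_1\cdots\rho_d$. It is therefore sufficient to prove that
$\rho_a\leq C(Z+1)$ for each of these $d$ lines.

We fix one such line, with coordinate $s$. We write $Y(s,y)$ for the restriction
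of $Y_E$, and $\cal U$ for the span of the functions $Y(\cdot,y)$. We may suppose
that ${\cal U}\neq0$. By Lemma \ref{ode}(b), $Y$ satisfies equations in $s$ and
in each $y_a$, of orders at most a fixed number $r$. Their coefficients involve
finitely many algebraic functions of $s$. Together with $s$, these generate the
function field of a compact Riemann surface $\Gamma$. For large $E$ none of the
leading coefficients vanishes identically.

Let $S\subset\Gamma$ consist of the poles of these algebraic functions, the zeros
and poles of $ds$, and the points where the leading coefficient of the equation
in $s$ vanishes for all $y$. The set $S$ can depend on $E$, but the number of its
points is bounded.

{\it A determinant.} Let $\cal N$ be the $\CC(\Gamma)$-span of all derivatives of
elements of $\cal U$. The space $\cal U$ is spanned by the $y$-derivatives of $Y$
at a generic point $y$. The $d+1$ equations for $Y$ therefore show that
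$n=\dim_{\CC(\Gamma)}{\cal N}\leq r^{d+1}$.

Let $e$ be the dimension of $\CC(\Gamma)\,\cal U$. There are integers
$0\leq j_i<r$, with $j_1=\dots=j_e=0$, such that for generic
${\bf y}=(y^1,\dots,y^n)\in\Omega^n$ the functions $\p_s^{j_i}Y(\cdot,y^i)$ form
a basis of $\cal N$. Let $\iota_1,\dots,\iota_n$ be a fundamental system of
solutions of $\cal N$. By this we mean a basis of the $\CC(\Gamma)$-linear maps
which commute with $\p_s$ and take $\cal N$ to meromorphic germs at an ordinary
point. We set
\begin{gather*}
W_{\bf y}=\det\Big(\p_s^{j_i}\,\iota_k\big(Y(\cdot,y^i)\big)\Big)_{i,k=1}^n.
\end{gather*}

If $W_{\bf y}\neq0$, then $dW_{\bf y}/W_{\bf y}$ is meromorphic on $\Gamma$, and
the ratio of any other such determinant to $W_{\bf y}$ belongs to $\CC(\Gamma)$.
All branches of $W_{\bf y}$ are holomorphic outside $S$. Indeed, a point outside
$S$ is an ordinary point of the equation in $s$ for a dense set of $y$, and the
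corresponding functions $Y(\cdot,y)$ span $\cal U$.

The functions $W_{\bf y}$ lie in a finite dimensional space and depend
analytically on $\bf y$. Hence for a generic ${\bf y}_0$ none of the ratios
$W_{\bf y}/W_{{\bf y}_0}$ has a pole on $S$. Let $Z$ be the number of zeros of
$W_{{\bf y}_0}$ on $\Gamma\setminus S$, counted with multiplicities. The poles of
the ratios are bounded by this divisor of zeros, so the ratios span a space of
dimension at most $Z+1$. By Cramer's rule, the coordinates of $Y(\cdot,y)$ in the
basis $Y(\cdot,y_0^1),\dots,Y(\cdot,y_0^e)$ are such ratios. Thus
\begin{gather*}
\dim{\cal U}\leq r^{d+1}(Z+1).
\end{gather*}

{\it Dependence on the energy.} By the residue theorem,
\begin{gather}\label{F}
Z=-\sum_{s\in S}{\rm res}_s\frac{dW_{{\bf y}_0}}{W_{{\bf y}_0}}.
\end{gather}
The points $y_0^i$ do not depend on $E$, and there are finitely many choices of
$n,j_1,\dots,j_n$. For each choice, $W_{{\bf y}_0}$ is a linear combination of
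products $\prod_i\p_s^{j_i}v_i$, where $v_i$ solves the equation in $s$ at
$y=y_0^i$. The derivatives of such a product are expressed linearly over
$\CC(\Gamma)(E)$ through at most $r^n$ similar products. So, for large $E$, all
these products are annihilated by a fixed nonzero operator with coefficients in
$\CC(\Gamma)[E]$. By ($*$) and (\ref{F}), $Z$ is the value at $E$ of one of
finitely many algebraic functions.
\end{proof}

\subsection{Proof of Proposition \ref{alg}}

Let us choose $\rho$ so large that, when $\rank Y_E>\rho$, the integer $Z$ of
Lemma \ref{int} cannot be a value of a function $\phi_i$ which is bounded at
infinity. By Lemma \ref{large} there are an unbounded $\phi=\phi_i$ and a set
${\cal S}\subset\LL$ of positive upper density with the following property. Each
cluster $w\in\cal S$ contains an eigenvalue $E$ for which $Z_w=\phi(E)$ is an
integer.

Let $z(w)$ be the formal inverse of series (\ref{kappa}), and let
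$\psi(w)=\phi(z(w)^2)$. This is a formal Puiseux series in $1/w$ with a positive
leading power of $w$. By (\ref{formal}) it is the asymptotic expansion of $Z_w$
along $\cal S$.

Take an integer $n$ larger than this leading power. Since $\cal S$ has positive
upper density, infinitely many intervals of some fixed length contain $n+1$ of
its points. So there are integers $k_0<\dots<k_n$ such that
$w+k_0,\dots,w+k_n\in\cal S$ for infinitely many $w$. The $n$-th divided
differences of the numbers $Z_{w+k_i}$ are rational with a fixed denominator, and
they tend to zero. Hence they eventually vanish.

Suppose that $\psi$ is not a polynomial, and let $c\,w^\gamma$ be its highest term
with $\gamma\notin\{0,1,2,\dots\}$. Then these divided differences are asymptotic
to $c\binom\gamma nw^{\gamma-n}\neq0$, which is a contradiction. Thus $\psi$ is a
nonconstant polynomial, and
\begin{gather*}
\psi(\kappa(z))=\phi(z^2)
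\end{gather*}
as formal series. Therefore $\kappa$ is algebraic over $\CC(z)$. \qed

\end{document}
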